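\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\newtheorem*{convention}{Convention}

\newcommand{\catd}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\Hom}[2]{\operatorname{Hom}_R(#1,#2)}
\newcommand{\Rhom}[2]{\mathbf{R}\!\operatorname{Hom}_R(#1,#2)}
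\newcommand{\Ext}[3]{\operatorname{Ext}_R^{#1}(#2,#3)}
\newcommand{\ol}{\overline}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[A pigeonhole principle for complexes]
{A pigeonhole principle for complexes: revisiting a question of Vasconcelos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{13D02, 13D09, 13E10}

\begin{abstract}
We use the Hilbert basis theorem to prove a pigeonhole principle for families
of complexes over a commutative noetherian local ring. From it we deduce a
short, elementary proof of the theorem of Nasseh and Sather-Wagstaff that the
semidualizing complexes over such a ring are finite in number, up to shift and
isomorphism. The proof uses no DG algebras, algebraic groups, or tangent
spaces, and no extension of the residue field.
\end{abstract}

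\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\begin{convention}
Throughout, $(R,\m,k)$ denotes a commutative noetherian local ring, and $d$ is
its Krull dimension.
\end{convention}

A finitely generated $R$-module $C$ is \emph{semidualizing} when the homothety
map $R\to\Hom CC$ is bijective and $C$ has no self-extensions of positive
degree. The ring itself is an example, and so is a canonical module when $R$ is
Cohen-Macaulay. The notion goes back, under several names, to
Foxby~\cite{foxby}, Vasconcelos~\cite{vasconcelos}, and Golod~\cite{golod}. Its
extension to complexes, recalled in Appendix~\ref{sec:app}, arose in Avramov
and Foxby's work~\cite{af} on homomorphisms of finite G-dimension and was
developed by Christensen~\cite{christensen}. In 1974, Vasconcelos asked the
following.

\begin{question}[{\cite[p.~97]{vasconcelos}}]\label{q:vas}
Does a Cohen-Macaulay local ring have only finitely many semidualizing modules,
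up to isomorphism?
\end{question}

Christensen and Sather-Wagstaff~\cite{csw} gave an affirmative answer for rings
containing a field. Nasseh and Sather-Wagstaff~\cite[Theorem~A]{nsw} then
settled the question with the next result, which covers complexes over
arbitrary local rings. Our purpose is to give a simpler proof of it.

\begin{intthm}\label{thm:main}
Up to shift and isomorphism in the derived category $\catd(R)$, there are only
finitely many semidualizing $R$-complexes.
\end{intthm}

The proof is in Section~\ref{sec:vas}; see~\ref{proof:main}.

For comparison, we outline the earlier arguments. In~\cite{csw}, the problem is
reduced to a finite dimensional algebra over an algebraically closed field,
where a result of Happel~\cite{happel} applies. The mechanism is Voigt's
theorem on tangent spaces: a module without self-extensions has an open orbit
in a variety of modules, and there are only finitely many open orbits.
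Huisgen-Zimmermann and Saor\'{\i}n~\cite{hs} obtain a similar finiteness result
for complexes of projective modules over such algebras; see also~\cite{ar}.

To reach a general local ring, Nasseh and Sather-Wagstaff enlarge the residue
field, complete, pass to a Koszul complex, and replace that by a finite
dimensional DG algebra. At each step they keep track of the semidualizing
objects. They then construct varieties of DG modules, prove graded and DG
versions of Voigt's theorem, and invoke a comparison between Yoneda Ext and
derived Ext. As far as we know, this has remained the only proof of
Theorem~\ref{thm:main}. It is the one cited in the survey~\cite{survey} and in
the recent work of Lyle~\cite{lyle}.

We start as in~\cite{nsw}, by bounding the Betti numbers and the amplitude of a
semidualizing complex. If Theorem~\ref{thm:main} failed, these bounds would
produce infinitely many non-isomorphic truncated resolutions $P^1,P^2,\ldots$
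with the same underlying graded module. At this point, instead of studying
orbits, we compare the $P^i$ in pairs. The differential of $\Hom{P^i}{P^j}$ is
the sum of a map depending only on $i$ and a map depending only on $j$. For
such families, exactness along the diagonal $i=j$ forces some exactness off the
diagonal. This is our pigeonhole principle, which is proved
in~\ref{proof:pigeon}.

\begin{intthm}\label{thm:pigeon}
Let $X=\bigoplus_nX_n$ be a finitely generated graded $R$-module. For
$i,j\geq1$, let $p_i$ and $q_j$ be $R$-linear endomorphisms of $X$ of degree
$-1$ such that every $X^{ij}:=(X,p_i+q_j)$ is a complex. Assume that
$$\HH_n(X^{ii})=0\qquad\text{for all $i\geq1$ and $-d\leq n\leq0$.}$$
Then $\HH_0(X^{ij})=0$ for some $i<j$.
\end{intthm}

Applied to suitable mapping cones, Theorem~\ref{thm:pigeon} yields chain maps
$P^i\to P^j\to P^i$ with $i\neq j$ whose composition is non-zero modulo $\m$.
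The semidualizing property then gives $P^i\cong P^j$, a contradiction.

Besides standard facts about complexes, listed in Appendix~\ref{sec:app}, we
use Cohen's structure theorem for artinian rings, the Smith normal form, the
Hilbert basis theorem, and Nakayama's lemma. No result from~\cite{nsw}, and no
other theorem on semidualizing complexes, is assumed. In particular, the two
bounds mentioned above are reproved in Lemma~\ref{lem:bounds}.

Two devices in the proof of Theorem~\ref{thm:pigeon} are adapted from
elsewhere. The use of determinants in Section~\ref{sec:art} is modeled on the
algebraic proofs of Bollob\'as' two families theorem and its variants by
Lov\'asz~\cite{lovasz}, Frankl~\cite{frankl}, and F\"uredi~\cite{furedi}. The
inductive step in Section~\ref{sec:hom} is a one-element version of Serre's
method of factoring an acyclic subcomplex out of a Koszul
complex~\cite[IV.A.3]{serre}.

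\section{Artinian Version of the Pigeonhole Principle}\label{sec:art}

This section contains the lemma on lengths that underlies the case $d=0$ of
Theorem~\ref{thm:pigeon}. We write $\ell(M)$ for the length of a module $M$.

\begin{fact}\label{fact:cohen}
If $R$ is artinian, then there are a discrete valuation ring $(V,\pi V)$ and a
local homomorphism $V\to R$ that induces an isomorphism of residue fields. This
is part of Cohen's structure theorem; see~\cite[\S\S28--29]{matsumura}. When
$R$ contains a field, it has a coefficient field, and one can take
$V=k[[\pi]]\to k\subseteq R$. Otherwise, one takes for $V$ a Cohen ring of $k$.
Since $k$ is a simple $V$-module, each finitely generated $R$-module has the
same finite length over $V$ as over $R$.
\end{fact}

\begin{lem}\label{lem:art}
Assume that $R$ is artinian. Let $M$ and $N$ be finitely generated $R$-modules,
let $p_i,q_i\colon M\to N$ be homomorphisms for $i\geq1$, and let $c\geq0$ be
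an integer. If $\ell(\coker(p_i+q_i))\leq c$ for all $i$, then
$\ell(\coker(p_i+q_j))\leq c$ for some $i<j$.
\end{lem}

\begin{proof}
Let $V$ be as in Fact~\ref{fact:cohen}. Choose $V$-linear surjections
$V^b\to M$ and $V^a\to N$ with $a,b\geq1$, and a matrix $D$ whose columns
generate the kernel of the second one. Lift $p_i$ and $q_i$ to matrices
$A_i,B_i\colon V^b\to V^a$. Then the block matrix $(A_i+B_j\mid D)$ presents
the $V$-module $\coker(p_i+q_j)$. By the Smith normal form, its $a\times a$
minors generate the ideal $\pi^eV$, where $e=\ell(\coker(p_i+q_j))$. Thus,
setting $S=V/\pi^{c+1}V$, we have
\begin{equation}\label{eq:minor}
\ell(\coker(p_i+q_j))\leq c
\iff
\begin{array}{l}
\text{some $a\times a$ minor of $(A_i+B_j\mid D)$}\\
\text{has non-zero image in $S$.}
\end{array}
\end{equation}

Let $T$ be an $a\times b$ matrix of indeterminates, and let $S[T]$ be the
polynomial ring in its entries. By hypothesis and~\eqref{eq:minor}, for each
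$i$ the matrix $(A_i+T\mid D)$ has an $a\times a$ minor whose image
$f_i\in S[T]$ satisfies $f_i(B_i)\neq0$ in $S$. As $S[T]$ is noetherian, there
is an index $j\geq2$ such that $f_j\in(f_1,\ldots,f_{j-1})$. Since
$f_j(B_j)\neq0$, we must have $f_i(B_j)\neq0$ for some $i<j$. Now
apply~\eqref{eq:minor} again.
\end{proof}

\section{Homological Version of the Pigeonhole Principle}\label{sec:hom}

Here we deduce Theorem~\ref{thm:pigeon} from Lemma~\ref{lem:art} by induction
on $d$. Our conventions for complexes and cones are in
Notation~\ref{notn:cx}.

\begin{defn}\label{defn:add}
A family of $R$-complexes $X^{ij}$, indexed by $i,j\geq1$, is \emph{additive}
if its members have the same finitely generated underlying graded module $X$,
and there are $R$-linear endomorphisms $p_i$ and $q_j$ of $X$ of degree $-1$
such that the differential of $X^{ij}$ is $p_i+q_j$.
\end{defn}

\begin{disc}\label{disc:add}
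Let $X^{ij}=(X,p_i+q_j)$ and $Y^{ij}=(Y,p'_i+q'_j)$ be additive families.
Directly from the definition, the families $X^{ji}$ and $X^{ij}\oplus Y^{ij}$
are additive, as is $X^{ij}\otimes_RM$ for a finitely generated $R$-module $M$.
If a single map $\phi\colon X\to Y$ is a chain map $X^{ij}\to Y^{ij}$ for all
$i$ and $j$, then its cones also form an additive family, because their
differentials are
$$\begin{pmatrix}p'_i&\phi\\0&-p_i\end{pmatrix}
+\begin{pmatrix}q'_j&0\\0&-q_j\end{pmatrix}.$$
\end{disc}

\begin{para}[Proof of Theorem~\ref{thm:pigeon}]\label{proof:pigeon}
Assume first that $d=0$. The differential $\partial=p_i+q_j$ restricts to a map
$X_1\oplus X_0\to X_0\oplus X_{-1}$. Since
$\ell(X_0)-\ell(\im\partial_0)=\ell(\Ker\partial_0)$, the cokernel of this map
has length
$$\ell(X_0)-\ell(\im\partial_1)+\ell(X_{-1})-\ell(\im\partial_0)
=\ell(\HH_0(X^{ij}))+\ell(X_{-1}).$$
So the result follows from Lemma~\ref{lem:art} with $c=\ell(X_{-1})$.

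Now let $d>0$, and choose $x\in\m$ with $\dim(R/xR)=d-1$. As $X$ is noetherian,
we may replace $x$ by a power to arrange that $(0:_Xx)=(0:_Xx^2)$. Then
multiplication by $x$ is a bijection $xX\to x^2X$. By Remark~\ref{disc:add},
the complexes
$$Y^{ij}:=\cone\bigl(X^{ij}/xX^{ij}\xra{\ x\ }X^{ij}/x^2X^{ij}\bigr)$$
form an additive family over the ring $R/x^2R$, which has dimension $d-1$. The
natural surjection $\cone(X^{ij}\xra xX^{ij})\to Y^{ij}$ is a quasiisomorphism,
because its kernel is the cone of the isomorphism $xX^{ij}\xra xx^2X^{ij}$.
Hence there are exact sequences
\begin{equation}\label{eq:les}
\HH_n(X^{ij})\xra{\ x\ }\HH_n(X^{ij})\to\HH_n(Y^{ij})\to\HH_{n-1}(X^{ij}).
\end{equation}
These show that $\HH_n(Y^{ii})=0$ for all $i$ and $-(d-1)\leq n\leq0$. By
induction, there are indices $i<j$ with $\HH_0(Y^{ij})=0$. For this pair,
\eqref{eq:les} gives $\HH_0(X^{ij})=x\HH_0(X^{ij})$, so $\HH_0(X^{ij})=0$ by
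Nakayama's lemma.
\qed
\end{para}

\section{Revisiting Vasconcelos' Question}\label{sec:vas}

We now turn to Theorem~\ref{thm:main}. Since Theorem~\ref{thm:pigeon} concerns
bounded complexes, we first record what remains of the semidualizing property
when a resolution is truncated. In this section, an overline denotes reduction
modulo $\m$.

\begin{lem}\label{lem:trunc}
Let $C$ be a semidualizing $R$-complex with $\inf(C)=0$, let $F$ be its minimal
free resolution, and let $P$ be the subcomplex $F_{\leq2d+2}$.
\begin{enumerate}[\rm(a)]
\item\label{trunc1}
One has $C\simeq\tau_{\leq d}P$ in $\catd(R)$.
\item\label{trunc2}
One has $\HH_n(\Hom PP)=0$ for $-d-1\leq n\leq-1$.
\item\label{trunc3}
For each chain map $h\colon P\to P$, the map $\ol h\colon\ol P\to\ol P$ is
multiplication by an element of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bounds}\eqref{bounds1}, the map
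$F\to\tau_{\leq d}F=\tau_{\leq d}P$ is a quasiisomorphism. This
proves~\eqref{trunc1}.

The complex $F/P$ consists of free modules in degrees at least $2d+3$. So
$\Hom{F/P}F$ is quasiisomorphic to $\Hom{F/P}{\tau_{\leq d}F}$, which is zero
in degrees greater than $-d-3$. From the exact sequence
$$0\to\Hom{F/P}F\to\Hom FF\to\Hom PF\to0$$
and the semidualizing property, we obtain isomorphisms
\begin{equation}\label{eq:restrict}
\HH_n(R)\xra{\cong}\HH_n(\Hom FF)\xra{\cong}\HH_n(\Hom PF)
\qquad\text{for $n\geq-d-1$.}
\end{equation}
The subcomplex $\Hom PP$ of $\Hom PF$ agrees with $\Hom PF$ in degrees at most
$0$. Thus the two have the same homology in negative degrees,
and~\eqref{trunc2} follows.

For $n=0$, the composition~\eqref{eq:restrict} sends $1$ to the class of the
inclusion $\iota\colon P\to F$. Given a chain map $h\colon P\to P$, we can
therefore write $\iota h=u\iota+\partial^Fs+s\partial^P$ with $u\in R$ and
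$s\in\Hom PF_1$. Both differentials vanish modulo $\m$, so $\ol h$ is
multiplication by $\ol u$. This proves~\eqref{trunc3}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm:main}]\label{proof:main}
Suppose that the theorem fails. After shifting, we have pairwise non-isomorphic
semidualizing complexes $C^1,C^2,\ldots$ with $\inf(C^i)=0$. Let $P^i$ be the
truncated resolution of $C^i$ from Lemma~\ref{lem:trunc}. By
Lemma~\ref{lem:bounds}\eqref{bounds2}, there are only finitely many
possibilities for the ranks of $P^i_0,\ldots,P^i_{2d+2}$. Passing to a
subsequence, we may assume that $P^i=(P,\partial^i)$ for one finitely generated
graded free module $P$. Note that $P_0\neq0$. By
Lemma~\ref{lem:trunc}\eqref{trunc1}, we reach a contradiction once we find
$i<j$ with $P^i\cong P^j$.

The differential of $\Hom{P^i}{P^j}$ is
$f\mapsto\partial^jf-(-1)^{|f|}f\partial^i$, so the complexes
$$E^{ij}:=\Hom{P^i}{P^j}\otimes_RP_0$$
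form an additive family. View $\ol{P_0}$ as a complex concentrated in degree
$0$, and define
$$\varepsilon\colon E^{ij}\to\ol{P_0},\qquad
\varepsilon(f\otimes v)=\ol{f(v)}\quad\text{for $|f|=0$ and $v\in P_0$,}$$
with $\varepsilon=0$ in all other degrees. This map does not depend on $i$ or
$j$, and it is a chain map because $\partial^i$ and $\partial^j$ vanish modulo
$\m$. Let $Y^{ij}$ be its cone. We have exact sequences
\begin{equation}\label{eq:eval}
\HH_0(E^{ij})\xra{\HH_0(\varepsilon)}\ol{P_0}\to\HH_0(Y^{ij})
\to\HH_{-1}(E^{ij})
\end{equation}
and isomorphisms $\HH_n(Y^{ij})\cong\HH_{n-1}(E^{ij})$ for $n<0$. Since $P_0$
is free, we also have $\HH_n(E^{ij})\cong\HH_n(\Hom{P^i}{P^j})\otimes_RP_0$. In
particular, the image of $\HH_0(\varepsilon)$ is $\sum_f\ol f(\ol{P_0})$, where
$f$ runs through the chain maps $P^i\to P^j$.

When $i=j$, the identity map shows that $\HH_0(\varepsilon)$ is surjective.
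Together with Lemma~\ref{lem:trunc}\eqref{trunc2}, this gives
$\HH_n(Y^{ii})=0$ for $-d\leq n\leq0$. The family $Y^{ij}\oplus Y^{ji}$ is
additive by Remark~\ref{disc:add}, so Theorem~\ref{thm:pigeon} provides indices
$i<j$ such that $\HH_0(Y^{ij})=0=\HH_0(Y^{ji})$. By~\eqref{eq:eval}, we have
$$\sum_{f\colon P^i\to P^j}\ol f(\ol{P_0})=\ol{P_0}
=\sum_{g\colon P^j\to P^i}\ol g(\ol{P_0}),$$
where both sums are over chain maps. It follows that
$\sum_{f,g}\ol{gf}(\ol{P_0})=\ol{P_0}\neq0$, so we can choose $f$ and $g$ with
$\ol{gf}\neq0$.

By Lemma~\ref{lem:trunc}\eqref{trunc3}, the map $\ol{gf}$ is multiplication by
a non-zero scalar on all of $\ol P$. Thus $\ol f$ is an injective endomorphism
of the finite dimensional vector space $\ol P$. Therefore $\det(f)$ is a unit
of $R$, and $f\colon P^i\to P^j$ is an isomorphism of complexes.
\qed
\end{para}

\begin{disc}
A semidualizing module is a semidualizing complex concentrated in degree $0$,
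and two non-zero modules that are isomorphic up to shift in $\catd(R)$ are
isomorphic as modules. So Theorem~\ref{thm:main} contains the affirmative
answer to Question~\ref{q:vas}.
\end{disc}

\appendix

\section{Semidualizing Complexes}\label{sec:app}

We collect here our notation, the general facts about complexes that we use,
and the two bounds needed in Section~\ref{sec:vas}. A reference for the
background material is~\cite[Appendix]{gdim}.

\begin{notn}\label{notn:cx}
Differentials have degree $-1$, the degree of a homogeneous element $f$ is
$|f|$, and $\shift$ is the shift functor. For a complex $X$, we write $\inf(X)$
and $\sup(X)$ for the infimum and supremum of $\{n\mid\HH_n(X)\neq0\}$. We call
$X$ \emph{homologically finite} if $\bigoplus_n\HH_n(X)$ is finitely generated.

The terms of $X$ in degrees at most $n$ form a subcomplex $X_{\leq n}$. The
soft truncation is the quotient complex
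$$\tau_{\leq n}X=(0\to\coker\partial^X_{n+1}\to X_{n-1}\to X_{n-2}\to\cdots),$$
and $X\to\tau_{\leq n}X$ is a quasiisomorphism when $n\geq\sup(X)$.

The cone of a chain map $\phi\colon X\to Y$ has terms
$\cone(\phi)_n=Y_n\oplus X_{n-1}$ and differential
$(y,x)\mapsto(\partial^Yy+\phi x,-\partial^Xx)$. It fits in a long exact
sequence
$$\cdots\to\HH_n(X)\xra{\HH_n(\phi)}\HH_n(Y)\to\HH_n(\cone(\phi))
\to\HH_{n-1}(X)\to\cdots.$$
\end{notn}

\begin{fact}\label{fact:res}
Each homologically finite complex $C$ with $\inf(C)=0$ has a \emph{minimal free
resolution}. This is a quasiisomorphism $F\to C$ in which each $F_n$ is free of
finite rank, $F_n=0$ for $n<0$, and $\partial^F(F)\subseteq\m F$. Since
$\HH_0(C)\neq0$, one has $F_0\neq0$.

If $G$ is a complex of free modules with $G_n=0$ for $n\ll0$, then $\Hom G-$
and $-\otimes_RG$ preserve quasiisomorphisms and compute the corresponding
derived functors. We set $\Ext tXY=\HH_{-t}(\Rhom XY)$.
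\end{fact}

\begin{defn}\label{defn:sdc}
A homologically finite $R$-complex $C$ is \emph{semidualizing} if the homothety
morphism $R\to\Rhom CC$ is an isomorphism in $\catd(R)$. Such a complex has
non-zero homology, so after a shift it satisfies $\inf(C)=0$. In terms of the
minimal free resolution $F$, the condition says that the map $R\to\Hom FF$
sending $1$ to the identity is a quasiisomorphism.
\end{defn}

Both parts of the last lemma are known. Part~\eqref{bounds1} is a weak form
of~\cite[(3.4)~Corollary]{christensen}. Part~\eqref{bounds2} is
in~\cite[Appendix~A]{nsw}, where it is deduced from a formula of Avramov and
Foxby~\cite[(1.5.3)]{af}; we follow that argument and include a derivation of
the formula.

\begin{lem}\label{lem:bounds}
Let $C$ be a semidualizing $R$-complex with $\inf(C)=0$, and let $F$ be its
minimal free resolution.
\begin{enumerate}[\rm(a)]
\item\label{bounds1}
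One has $\sup(C)\leq d$.
\item\label{bounds2}
One has $\rank_R(F_n)\leq\dim_k\Ext{n+\depth(R)}kR$ for all $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{bounds1}
Let $K$ be the Koszul complex on a system of parameters of $R$, and set
$G=K\otimes_RF$ and $s=\sup(G)$. The complex $G$ is obtained from $F$ by taking
$d$ successive cones of multiplications by elements of $\m$. Hence it is
homologically finite, and $s\geq\sup(C)$ by Nakayama's lemma. Its homology is
annihilated by the parameters, so it has finite length.

As $K$ is a bounded complex of free modules of finite rank, we have
$$K\simeq K\otimes_R\Hom FF\cong\Hom FG\simeq\Hom F{\tau_{\leq s}G}.$$
The last complex is zero in degrees greater than $s$. Its cycles of degree $s$
are the maps $F_0\to\coker\partial^G_{s+1}$ that vanish on $\im\partial^F_1$
and take values in $\HH_s(G)$. Thus
$$\HH_s(K)\cong\Hom{\HH_0(F)}{\HH_s(G)}.$$
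This module is non-zero, since $\HH_0(F)$ maps onto $k$ and $k$ embeds in
$\HH_s(G)$. But $K_n=0$ for $n>d$, so $\sup(C)\leq s\leq d$.

\eqref{bounds2}
Set $b_n=\rank_R(F_n)$ and $e=\depth(R)$. By minimality,
$k\otimes_RF\cong\bigoplus_{n\geq0}\shift^nk^{b_n}$. Adjunction gives
$$\Rhom kR\simeq\Rhom k{\Rhom CC}\simeq\Rhom{k\otimes_RF}C,$$
and therefore
$$\Ext tkR\cong\prod_{n\geq0}\Ext{t-n}kC^{b_n}
\qquad\text{for all $t\in\mathbb Z$.}$$
For $t<e$ the left-hand side is zero, and $b_0>0$, so $\Ext tkC=0$. For $t=e$
the left-hand side is non-zero, so $\Ext ekC\neq0$. Finally, taking $t=n+e$
shows that $\Ext ekC^{b_n}$ is a direct summand of $\Ext{n+e}kR$. Hence
$b_n\leq\dim_k\Ext{n+e}kR$.
\end{proof}

\end{document}
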